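\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\def\x{\times}
\def\but{\setminus}
\def\emb{\hookrightarrow}
\def\imm{\looparrowright}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RP{\R P}

\begin{document}

\title{Near-projected embeddings from the Whitney kink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map $f\colon N\to\R^m$ is a {\it $k$-prem} if it is the projection of an embedding
$N\emb\R^m\x\R^k$, and is {\it $k$-realizable} if $(f,0)$ is a uniform limit of such embeddings.
Akhmetiev and Melikhov disproved the Prem Conjecture by showing that for $n\equiv3\pmod 4$, $n\ge15$,
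some stable immersion $S^n\imm\R^{2n-7}$ is $3$-realizable without being a $3$-prem.

We give a short elementary proof of their theorem, which works for all $n\ge11$.
A single formula defines both the immersion and the embeddings that approximate it.
Neither the deleted product criterion nor the Whitney--Haefliger trick is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$k$-Prems and $k$-realizable maps}
Let $N$ be a closed smooth $n$-manifold.
A map $f\colon N\to\R^m$ is a (topological/smooth) {\it $k$-prem} if there is a map $g\colon N\to\R^k$
for which $(f,g)\colon N\to\R^{m+k}$ is a (topological/smooth) embedding.
It is {\it $k$-realizable} if $(f,0)\colon N\to\R^{m+k}$ is a uniform limit of smooth embeddings.
Replacing $g$ by $\eps g$ shows that smooth $k$-prems are $k$-realizable.

The {\it Prem Conjecture} (see \cite{ARS}, \cite{AM}) asserted the converse for maps in general position,
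at least when $2(m+k)\ge3(n+1)$.
Here is what is known about it.

\begin{enumerate}
\item It holds for $k=1$ and stable maps $N^n\to\R^{2n-1}$, $n\ge3$
(Akhmetiev--Repov\v s--Skopenkov \cite{ARS}).

\item It holds for stable fold maps with $m\ge n$ and $2n-m\le2k-3$, and in several further cases
(Akhmetiev--Melikhov \cite{AM}, using \cite{M}).

\item \label{known} It fails for $k=3$ and a stable immersion $S^n\imm\R^{2n-7}$, whenever
$n\equiv3\pmod4$ and $n\ge15$ (Akhmetiev--Melikhov \cite[Theorem 1]{AM}).
\end{enumerate}

\subsection{Main result}
The subject of this note is the counterexample (\ref{known}).
We prove it in the following stronger form.

\begin{maintheorem}\label{main}
If $n+4\le m\le 2n-7$, then there is a stable smooth immersion $S^n\imm\R^m$ which is $3$-realizable
and is not a $3$-prem, even topologically.
In particular, there is such an immersion $S^n\imm\R^{2n-7}$ for every $n\ge11$.
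\end{maintheorem}

For $m=2n-7$ and $k=3$, the inequality $2(m+k)\ge3(n+1)$ is equivalent to $n\ge11$.

The proof in \cite{AM} starts from a manifold $P$ with a free involution such that the suspension of $P$
maps equivariantly to $S^3$, while $P$ does not map equivariantly to $S^2$.
It then appeals to two general theorems.
\begin{itemize}
\item A Realization Principle makes $P$ the double point manifold of an immersed sphere.
It rests on Koschorke's framed form of the Whitney--Haefliger trick \cite{Ko} and on Haefliger's
unknotting theorem \cite{Hae}.
\item A homotopy criterion shows that this immersion is $3$-realizable.
It rests on the deleted product criterion for approximability by PL embeddings \cite{RS}, on
PL transversality, and on \cite{Hae} for the passage to smooth embeddings.
\end{itemize}
We replace both by formula (\ref{formula}) below, which assigns a map $F_\phi$ of the sphere to every
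equivariant map $\phi(p,x)$ from $P\x\R^{m-n-1}$ to a Euclidean space.
The choice $\phi(p,x)=x$ gives the immersion.
Any nowhere zero $\phi$ gives an embedding.
So $3$-realizability comes down to approximating $(x,0,0,0)$ by nowhere zero equivariant maps,
and this takes one more formula.
The formula is studied in \S\ref{kink}, and $P$ is constructed in \S\ref{manifold}.

\subsection{Sources and prerequisites}
For $\phi(p,x)=x$, formula (\ref{formula}) is Whitney's kink \cite{Wh}, placed in each fiber of a
tubular neighborhood.
Crabb and Ranicki \cite{CR} use the kink and its $\Z/2$-symmetry in this way to prescribe the double points
of an immersion; see also Ekholm \cite[\S8]{Ek}.
What we add is the variable $\phi$ and its use for approximation.

The space $K$ in \S\ref{manifold} is a model of the complex used in \cite[\S2]{AM}.
That complex, with the Hopf invariant argument of Lemma \ref{complex}(a), appears earlier in Csorba's paper
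\cite[\S6]{Cs}; he traces it to his work with Matou\v sek and \v Zivaljevi\'c, and refers to
Conner and Floyd \cite{CF} for examples of this kind.
The ideas of thickening $K$ in $S^3\x\R^4$, doubling the result, and using the triviality of four copies
of the canonical line bundle over $\RP^3$ come from \cite{AM}.
We obtain the double as a level set, and we let the involution act on $\R^4$, which removes the
congruence condition on $n$.

No result of \cite{AM} is used.
Apart from basic tools (Sard's and Tietze's theorems, collars, smoothing of homotopies), we need only the
following textbook facts.
\begin{itemize}
\item[(A)] An immersion of a closed manifold with no triple points, whose two sheets at every double point
are transverse, is stable \cite[III.3.11]{GG}.
\item[(B)] A map $S^2\to S^2$ that commutes with the antipodal map has odd degree \cite[2B.6]{Hat}.
\item[(C)] The Hopf invariant $H\colon\pi_3(S^2)\to\Z$ is an isomorphism,
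$H(\alpha\circ h)=\deg(\alpha)^2H(h)$ for $\alpha\colon S^2\to S^2$, and $\pi_4(S^3)\cong\Z/2$
\cite[\S\S4.B, 4.J]{Hat}.
\end{itemize}

\section{The Whitney kink}\label{kink}

Involutions are written $p\mapsto-p$, and equivariant maps are called {\it odd}.
The spaces $\R^j_\circ$ and $S^j_\circ$ carry the antipodal involution, a factor $\R^j$ without the
subscript carries the trivial one, and products carry the diagonal one.

Throughout this section, $P$ is a closed smooth $d$-manifold with a smooth free involution, $c\ge2$
and $n=c+d$.
We assume that
\[U=(P\x\R^c_\circ)/\pm\]
is identified, by a diffeomorphism, with an open subset of $S^n$.
Points of $U$ are written $[p,t,x]=[-p,-t,-x]$, where $p\in P$, $t\in\R$ and $x\in\R^{c-1}$.

Fix a smooth function $\beta\colon\R\to\R$ that vanishes on $[2,\infty)$ and satisfies
$\beta^{-1}(1)=\{1\}$ and $\beta'(1)\ne0$.
Put $b=\beta(t^2+|x|^2)$.
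For a smooth odd map $\phi\colon P\x\R^{c-1}_\circ\to\R^l_\circ$, define
$F_\phi\colon S^n\to S^n\x\R\x\R^l$ by
\begin{equation}\label{formula}
F_\phi[p,t,x]=\big(\,[p,\,(1-b)t,\,x],\ \ b,\ \ b\,t\,\phi(p,x)\,\big)
\end{equation}
on $U$, and by $F_\phi(u)=(u,0,0)$ for $u\notin U$.
The right side of (\ref{formula}) is unchanged when $p$, $t$, $x$ all change sign, so $F_\phi$ is
well defined.
It equals $(u,0,0)$ off the compact set $\{t^2+|x|^2\le2\}\subset U$, so it is smooth.
We identify $S^n\x\R$ with $\R^{n+1}\but\{0\}$ by $(u,r)\mapsto\exp(r)u$, and thus regard $F_\phi$ as
a map to $\R^{n+1}\x\R^l$.

\begin{lemma}\label{double}
Let $Z_\phi=\{[p,t,x]\mid t^2+|x|^2=1,\ \phi(p,x)=0\}$.

(a) Two distinct points have the same image under $F_\phi$ if and only if they are of the form
$[p,\pm t,x]\in Z_\phi$ with $t\ne0$.

(b) The differential of $F_\phi$ is injective, except possibly at points of $Z_\phi$ with $t=0$.

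In particular, if $\phi$ is nowhere zero, then $F_\phi$ is a smooth embedding.
\end{lemma}

\begin{proof} (a) The ``if'' part is immediate, since $b=1$ on $Z_\phi$.
Conversely, take two distinct points with the same image.
The $S^n$-component of $F_\phi$ maps $U$ to itself and is the identity elsewhere, so both points lie in $U$.
Comparing the first components in (\ref{formula}), we can write them as $[p,t,x]$ and $[p,t',x]$ with
$t\ne t'$ and $(1-b)t=(1-b')t'$.
The second components give $b=b'$, and hence $b=1$.
Therefore $t^2+|x|^2=1=t'^2+|x|^2$, so that $t'=-t\ne0$.
The third components now give $\phi(p,x)=0$.

(b) Only points of $U$ need to be checked.
There $F_\phi$ retains the local coordinates $p$ and $x$, so its differential is injective unless the vector
\[\frac{\partial}{\partial t}\big((1-b)t,\ b,\ bt\phi\big)=
\big(1-b-t\dot b,\ \ \dot b,\ \ (b+t\dot b)\phi\big),\qquad \dot b=2t\,\beta'(t^2+|x|^2),\]
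is zero.
If it is zero, we get in turn $\dot b=0$, $b=1$ and $\phi=0$.
So the point lies in $Z_\phi$, and $0=\dot b=2t\beta'(1)$ gives $t=0$.
\end{proof}

\begin{theorem}\label{immersion}
Let $f\colon S^n\to\R^{n+c}$ be the map $F_\phi$ for $\phi(p,x)=x$, and let $k\ge1$.

(a) $f$ is a stable immersion.

(b) If $f$ is a topological $k$-prem, then there is an odd map $P\to S^{k-1}_\circ$.

(c) If there is a smooth odd map $q\colon P\to S^k_\circ$ that is null-homotopic as an ordinary map,
then $f$ is $k$-realizable.
\end{theorem}

\begin{proof} (a) Here $Z_\phi=\{[p,\pm1,0]\mid p\in P\}$.
By Lemma \ref{double}, $f$ is an immersion without triple points, and it identifies precisely the pairs
$[p,1,0]$ and $[p,-1,0]=[-p,1,0]$.
Put $\kappa=2\beta'(1)\ne0$, and let $e_1,\dots,e_{c-1}$ be the standard basis of $\R^{c-1}$.
At $(p,\pm1,0)$ the partial derivatives of $\big((1-b)t,\,x,\,b,\,btx\big)$ with respect to $t$ and $x_j$ are
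\[(-\kappa,\ 0,\ \pm\kappa,\ 0)\qquad\text{and}\qquad(0,\ e_j,\ 0,\ \pm e_j).\]
For the two signs together, these vectors span $\R^{2c}$.
Both sheets also contain the directions of $P$, so they are transverse.
By (A), $f$ is stable.

(b) If $g\colon S^n\to\R^k$ is continuous and $(f,g)$ is injective, then $p\mapsto g[p,1,0]-g[-p,1,0]$
is odd and nowhere zero.
Dividing it by its norm gives the required map.

(c) Let $e=(1,0)\in S^k\subset\R\x\R^k$.
A null-homotopy of $q$ gives a smooth map $G\colon P\x[0,\infty)\to S^k$ with $G(p,s)=q(p)$ for
$s\le\frac12$ and $G(p,s)=e$ for $s\ge1$.
Extend it to $P\x\R_\circ$ by $G(p,s)=-G(-p,-s)$.
The extension is odd, and it is smooth because it equals $q(p)$ for $|s|\le\frac12$.

Write $x=(x',s)\in\R^{c-2}\x\R$.
For $\eps>0$ put
\[\phi_\eps(p,x)=\Big(x',\ \sqrt{s^2+\eps^2}\;G(p,s/\eps)\Big)\in\R^{c-2}\x\R^{1+k}.\]
This map is smooth, odd and nowhere zero.
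By Lemma \ref{double}, $F_{\phi_\eps}\colon S^n\to\R^{n+c+k}$ is a smooth embedding.
On the other hand, $(f,0)=F_{\phi_0}$, where $\phi_0(p,x)=(x',se)$.
If $|s|\ge\eps$, then $|\phi_\eps-\phi_0|=\sqrt{s^2+\eps^2}-|s|\le\eps$.
If $|s|\le\eps$, then $|\phi_\eps-\phi_0|\le\sqrt2\,\eps+\eps<3\eps$.
Since $\phi$ enters (\ref{formula}) only through the last component, $F_{\phi_\eps}$ is everywhere within
$3\eps\max|bt|$ of $(f,0)$.
\end{proof}

\section{The double point manifold}\label{manifold}

Fix $c\ge4$ and $d\ge7$, and choose $i\in\{0,1,2,3\}$ so that $c+i$ is divisible by $4$.
Let
\[V=S^3_\circ\x\R^i_\circ\x\R^{4-i},\]
and let $q\colon V\to S^3_\circ$ be the projection.
Thus $V$ is $S^3\x\R^4$ with a certain free involution, and $q$ is odd.

\begin{lemma}\label{complex}
There is a compact invariant subset $K\subset V$ such that

(a) there is no odd map $K\to S^2_\circ$;

(b) $q$ is null-homotopic on some open neighborhood $W$ of $K$.
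\end{lemma}

\begin{proof} Let $S^3_\pm$ be the closed hemispheres bounded by the equator $S^2\subset S^3$, and let
$D^4\subset\R^4$ be the unit ball.
Take $h\colon\partial D^4\to S^2$ with $H(h)=2$, and let $\hat h\colon D^4\to S^3_+$ be the cone over $h$.
Put
\[\Gamma=\{(\hat h(y),y)\mid y\in D^4\},\qquad K=(S^2\x D^4)\cup\Gamma\cup(-\Gamma).\]
The set $K$ is compact and invariant.

(a) Suppose that $\alpha\colon K\to S^2_\circ$ is odd.
By (B), its restriction $\alpha_0$ to the invariant sphere $S^2\x\{0\}$ has nonzero degree.
The map $\partial D^4\to K$, $y\mapsto(h(y),0)$, is homotopic within $S^2\x D^4$ to $y\mapsto(h(y),y)$,
which is null-homotopic within $\Gamma$.
So $\alpha_0\circ h$ is null-homotopic.
But $H(\alpha_0\circ h)=2\deg(\alpha_0)^2\ne0$ by (C), a contradiction.

(b) The set $L=(S^2\x D^4)\cup(-\Gamma)$ meets the $4$-ball $\Gamma$ exactly in its boundary, and
$q(L)\subset S^3_-$.
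Hence the composition of $q|_K$ with the homotopy equivalence $S^3\to S^3/S^3_-$ factors through the map
\[K/L=D^4/\partial D^4\ \longrightarrow\ S^3_+/S^2=S^3/S^3_-\]
induced by $\hat h$.
This map is the suspension of $h$.
By (C), the class of $h$ is divisible by $2$, so its suspension is zero in $\pi_4(S^3)\cong\Z/2$.
Thus $q|_K$ is null-homotopic.

By Tietze's theorem, a null-homotopy $K\x[0,1]\to S^3$ extends to a homotopy $V\x[0,1]\to\R^4$ from $q$ to
a constant map.
The extension has no zeros on $W\x[0,1]$ for some open $W\supset K$, and there we divide it by its norm.
\end{proof}

\begin{lemma}\label{level}
There is a closed smooth $d$-manifold $P$ with a smooth free involution such that

(a) there is no odd map $P\to S^2_\circ$;

(b) there is a smooth odd null-homotopic map $P\to S^3_\circ$;

(c) $(P\x\R^c_\circ)/\pm$ is diffeomorphic to an open subset of $\R^{c+d}$.
\end{lemma}

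\begin{proof} Take a smooth function $\rho\colon V\to[0,1]$ that equals $1$ on $K$ and has compact
support in $W$.
Replacing $\rho(v)$ by $\rho(v)\rho(-v)$, we make it invariant.
Let $a\in(0,1)$ be a regular value of $\rho$, and put
\[P=\{(v,z)\in V\x\R^{d-6}\mid\rho(v)-|z|^2=a\}.\]
This is a compact regular level set of an invariant function, so it is a closed $d$-manifold with a free
involution.
It contains $K\x\{z\}$ whenever $|z|^2=1-a$, and it lies in $W\x\R^{d-6}$.
So (a) and (b) follow from Lemma \ref{complex}, the map in (b) being $(v,z)\mapsto q(v)$.

It remains to prove (c).
If a manifold $X$ with an involution has a smooth odd map $\theta\colon X\to S^3_\circ$, then quaternion
multiplication $(p,w)\mapsto(p,\theta(p)w)$ is an equivariant diffeomorphism
\begin{equation}\label{trade}
X\x\R^4_\circ\cong X\x\R^4.
\end{equation}
Also, the regular level set $P/\pm$ has a product neighborhood in $(V\x\R^{d-6})/\pm$.
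This lifts to an equivariant open embedding $P\x\R\emb V\x\R^{d-6}$.
We obtain equivariant open embeddings
\begin{align*}
P\x\R^c_\circ&\cong(P\x\R)\x\R^3\x\R^{c-4}_\circ
 &&\text{by (\ref{trade}),}\\
&\emb V\x\R^{d-3}\x\R^{c-4}_\circ\\
&=S^3_\circ\x\R^{c+i-4}_\circ\x\R^{d+1-i}\\
&\cong S^3_\circ\x\R^{c+d-3}
 &&\text{by (\ref{trade}), as $4$ divides $c+i-4$.}
\end{align*}
Hence $(P\x\R^c_\circ)/\pm$ is diffeomorphic to an open subset of $\RP^3\x\R^{c+d-3}$.
Finally, the polar decomposition identifies $\RP^3\x\R^6\cong SO(3)\x\R^6$ with the open subset
$GL_3^+(\R)$ of $\R^9$, and $c+d-3\ge6$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We now combine Lemma \ref{level} with Theorem \ref{immersion}.

\begin{corollary*}[=Theorem \ref{main}]
If $n+4\le m\le 2n-7$, then there is a stable smooth immersion $S^n\imm\R^m$ which is $3$-realizable
and is not a topological $3$-prem.
\end{corollary*}

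\begin{proof} Put $c=m-n\ge4$ and $d=2n-m\ge7$, so that $c+d=n$.
Let $P$ be given by Lemma \ref{level}.
By part (c) of that lemma, $(P\x\R^c_\circ)/\pm$ is an open subset of $\R^n\subset S^n$, so
Theorem \ref{immersion}(a) gives a stable immersion $f\colon S^n\imm\R^m$.
It is not a topological $3$-prem by Lemma \ref{level}(a) and Theorem \ref{immersion}(b).
It is $3$-realizable by Lemma \ref{level}(b) and Theorem \ref{immersion}(c).
\end{proof}

\begin{remark}
The immersion $f$ is a smooth $4$-prem.
Indeed, if $q\colon P\to S^3_\circ$ is the map of Lemma \ref{level}(b), then $\phi(p,x)=(x,q(p))$ is
nowhere zero, so $F_\phi$ is a smooth embedding $S^n\emb\R^m\x\R^4$, and it projects to $f$.
\end{remark}

\begin{thebibliography}{00}

\bibitem{AM} P. M. Akhmetiev and S. A. Melikhov,
{\it Projected and near-projected embeddings},
Zap. Nauchn. Sem. POMI {\bf 498} (2020), 75--104; arXiv:1711.03520.

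\bibitem{ARS} P. M. Akhmetiev, D. Repov\v s and A. B. Skopenkov,
{\it Obstructions to approximating maps of $n$-manifolds into $\R^{2n}$ by embeddings},
Topol. Appl. {\bf 123} (2002), 3--14.

\bibitem{CF} P. E. Conner and E. E. Floyd,
{\it Fixed point free involutions and equivariant maps},
Bull. Amer. Math. Soc. {\bf 66} (1960), 416--441.

\bibitem{CR} M. Crabb and A. Ranicki,
{\it The geometric Hopf invariant and double points},
J. Fixed Point Theory Appl. {\bf 7} (2010), 325--350; arXiv:1002.2907.

\bibitem{Cs} P. Csorba,
{\it Homotopy types of box complexes},
Combinatorica {\bf 27} (2007), 669--682; arXiv:math/0406118.

\bibitem{Ek} T. Ekholm,
{\it Differential $3$-knots in $5$-space with and without self intersections},
Topology {\bf 40} (2001), 157--196; arXiv:math/0002077.

\bibitem{GG} M. Golubitsky and V. Guillemin,
{\it Stable Mappings and their Singularities},
Grad. Texts in Math., vol.~14, Springer, 1973.

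\bibitem{Hae} A. Haefliger,
{\it Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es},
Comment. Math. Helv. {\bf 36} (1961), 47--82.

\bibitem{Hat} A. Hatcher,
{\it Algebraic Topology},
Cambridge Univ. Press, 2002.

\bibitem{Ko} U. Koschorke,
{\it On link maps and their homotopy classification},
Math. Ann. {\bf 286} (1990), 753--782.

\bibitem{M} S. A. Melikhov,
{\it Lifting generic maps to embeddings. The double point obstruction},
arXiv:1711.03518.

\bibitem{RS} D. Repov\v s and A. B. Skopenkov,
{\it A deleted product criterion for approximability of maps by embeddings},
Topol. Appl. {\bf 87} (1998), 1--19.

\bibitem{Wh} H. Whitney,
{\it The self-intersections of a smooth $n$-manifold in $2n$-space},
Ann. of Math. {\bf 45} (1944), 220--246.

\end{thebibliography}
\end{document}
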